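\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\New}{New}

\begin{document}

\title[Separating Cones along the Veronese Variety]{Separating Cones along the Veronese Variety: A Short Proof of the Refinement of Hilbert's 1888 Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
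Goel, Hess and Kuhlmann used a chain of varieties containing the Veronese variety to define cones
$$\Sigma_{n+1,2d}=C_0\subseteq C_1\subseteq\ldots\subseteq C_{k-n}=\cP_{n+1,2d}$$
between the sums of squares and the positive semi-definite forms of degree $2d$ in $n+1$ variables. They refined Hilbert's 1888 Theorem by determining which inclusions are strict, and proved that no $C_i\neq\Sigma_{n+1,2d}$ is a spectrahedral shadow.

We give short proofs of both results. The first follows, for all $n$ and $d$ at once, from completing squares and one application of the arithmetic-geometric mean inequality. The second follows from symmetry: a compactness argument shows that a spectrahedral shadow of non-negative polynomials which is invariant under translations and dilations contains only sums of squares.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General Overview}
By Hilbert's theorem \cite{Hilbert}, the cone $\cP_{n+1,2d}$ of positive semi-definite (PSD) forms of degree $2d$ in $n+1$ variables is larger than the cone $\Sigma_{n+1,2d}$ of sums of squares (SOS) precisely when $n,d\geq 2$ and $(n,d)\neq(2,2)$. We refer to these as the \textit{non-Hilbert cases}. Well-known forms in the difference are due to Motzkin \cite{Motzkin} and to Choi and Lam \cite{CL}. Scheiderer \cite{Scheiderer} found a further distinction between the two cones: in the non-Hilbert cases, only the smaller one is a spectrahedral shadow. Fawzi \cite{Fawzi} later simplified his argument, and Bodirsky, Kummer and Thom \cite{BKT} gave a different approach.

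Goel, Hess and Kuhlmann \cite{GHK1} interpolated between the two cones by a filtration $(C_i)$ and found its strict inclusions for quartics and sextics. In \cite{GHK2}, they settled all degrees and extended Scheiderer's theorem to every $C_i\neq\Sigma_{n+1,2d}$; see \cite{GHK3} for further properties of these cones. Their proof of strictness has four ingredients: a density theorem for the real points of the varieties defining the $C_i$, a double induction on the supports of circuit forms, the extremality of the Motzkin and Choi--Lam forms, and an induction on the degree which starts from eight families of quartics and sextics.

The proof given here needs none of the four. We keep their separating forms, which are the classical forms multiplied by monomial squares, and their idea of completing a square \cite[proof of Theorem 3.5]{GHK2}. Two observations remove the rest. Firstly, each separating form has a Gram matrix which is non-negative because of a single binomial equation, and equations persist on Zariski closures. (For individual forms, Gram matrices were tested against equations already in \cite[Section 4]{GHK1}.) Secondly, in place of extremality it suffices that no non-zero square lies below the form, and this takes a few lines to check.

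For the statement on spectrahedral shadows, \cite{GHK2} passes to the dual of a linear section of $C_i$, applies Scheiderer's obstruction over a real closed extension of $\R$, and again inducts on the degree. We use only the symmetries of $C_i$, and we prove the obstruction that we need. The strategy of localizing and dilating is that of Scheiderer and Fawzi. Their use of valuation rings and of Puiseux expansions, respectively, is replaced by a limit of Gram matrices.

\subsection{Preliminaries}
Fix $n,d\geq 1$ and $X=(X_0,\ldots,X_n)$, and abbreviate $\cP:=\cP_{n+1,2d}$ and $\Sigma:=\Sigma_{n+1,2d}$. We say that $f\in\cP$ \textit{dominates no square} if $g=0$ is the only real form of degree $d$ with $g^2\leq f$ on $\R^{n+1}$. The \textit{Newton polytope} $\New(f)$ is the convex hull of the exponents of $f$. It is well known (cf.\ \cite{Reznick}) that
\begin{equation}\label{eq:newton}
g^2\leq f\quad\Longrightarrow\quad 2\New(g)\subseteq\New(f).
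\end{equation}
Indeed, otherwise some linear functional $\omega$ is maximized on $2\New(g)$ at a single vertex and is smaller on $\New(f)$. Then $g^2$ outgrows $f$ along $(t^{\omega_0},\ldots,t^{\omega_n})$ as $t\to\infty$.

\subsubsection*{\textbf{The Cone Filtration}}
Let $k:=\binom{n+d}{n}-1$, list the monomials $m_s=X^{\alpha_s}$ of degree $d$ in lexicographic order,
$$X_0^d=m_0>m_1>\ldots>m_k=X_n^d,$$
and put $m:=(m_0,\ldots,m_k)$. Write $\fS_j$ for the real span of the products $m_sm_t$ with $s,t\leq j$. For $0\leq i\leq k-n$, let $V_i$ be the Zariski closure, in complex projective space, of
$$H_i:=\{[z]\in\PP^k\mid (z_0,\ldots,z_{n+i})=(m_0(x),\ldots,m_{n+i}(x))\text{ for some }x\in\C^{n+1}\}.$$
For $W\subseteq\PP^k$, let $C_W$ consist of all forms $q(m)$, where $q$ is a real quadratic form in $Z=(Z_0,\ldots,Z_k)$ which is non-negative on the real points $W(\R)$. The cones of \cite{GHK1,GHK2} are $C_i:=C_{V_i}$. They increase with $i$, from $C_0=\Sigma$ to $C_{k-n}=\cP$.

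\subsubsection*{\textbf{Spectrahedral Shadows}}
A \textit{spectrahedral shadow} is a set of the form $\{T(y)\mid y\in\R^l,\ M(y)\succeq 0\}$, where $T$ and $M$ are affine maps and $M(y)$ is a real symmetric matrix. We use two textbook facts.
\begin{enumerate}
\item[(F1)] \textit{Semidefinite duality} \cite[Section 2.4]{BTN}. If some $M(y)$ is positive definite, then each affine function of $y$ that is non-negative on $\{M\succeq0\}$ equals $\tr(BM(y))+c$ for some $B\succeq 0$ and $c\geq 0$.
\item[(F2)] If a semialgebraic set $S\subseteq\R^n\times\R^r$ projects onto $\R^n$, then the projection has a real analytic section over some open ball. (The set $S$ is a finite union of analytic submanifolds \cite[Proposition 2.9.10]{BCR}. By Sard's theorem, the projection is a submersion at some point of one of them.)
\end{enumerate}

\subsection{Structure of the Paper and Main Results}
In a non-Hilbert case, we set
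$$i_0:=3\ \text{ if } n=2,\qquad i_0:=n\ \text{ if } n\geq 3.$$
Section \ref{sec:split} gives a necessary condition for membership in $C_i$. In Section \ref{sec:sep}, we combine it with one construction of separating forms to obtain the refinement of Hilbert's theorem. The statement comprises \cite[Theorem C]{GHK2}, together with the equalities and the quartic case from \cite{GHK1}.

\begin{mainthm}\label{thm:strict}
In every non-Hilbert case,
$$\Sigma=C_0=\ldots=C_{i_0}\subsetneq C_{i_0+1}\subsetneq\ldots\subsetneq C_{k-n}=\cP.$$
Hence exactly $\mu(n,d)=k-n-i_0-1$ of the cones lie strictly between $\Sigma$ and $\cP$.
\end{mainthm}

\noindent In Section \ref{sec:shadow}, we deduce \cite[Theorem D]{GHK2}:

\begin{mainthm}\label{thm:shadow}
In every non-Hilbert case, $C_i$ is a spectrahedral shadow if and only if $i\leq i_0$.
\end{mainthm}

\noindent Section \ref{sec:supp} is a supplement on which the two theorems above do not depend. It recovers, in a stronger form, the two intermediate results \cite[Theorems A and B]{GHK2} that our proof bypasses.

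\section{Splitting off Squares from the Forms in $C_i$}\label{sec:split}

This section exploits the fact that the last $k-n-i$ coordinates on $V_i$ are unconstrained. A quadratic form that is non-negative on $V_i(\R)$ is in particular non-negative on
$$E_i:=\{(m_0(x),\ldots,m_{n+i}(x),y)\mid x\in\R^{n+1},\ y\in\R^{k-n-i}\}.$$

\begin{lem}\label{lem:split}
If a quadratic form $q$ is non-negative on $E_i$, then $q(m)$ lies in $\Sigma+(\cP\cap\fS_{n+i})$. In particular, $C_i\subseteq\Sigma+(\cP\cap\fS_{n+i})$.
\end{lem}

\begin{proof}
Write $Z=(Z',Y)$ with $Z'=(Z_0,\ldots,Z_{n+i})$, and let $m':=(m_0,\ldots,m_{n+i})$. Taking $x=0$ shows that $q(0,Y)$ is PSD. After a linear change of the coordinates $Y$, we therefore have
$$q=Y_1^2+\ldots+Y_r^2+2\sum_s Y_s\ell_s(Z')+q(Z',0)$$
with linear forms $\ell_s$. For $s>r$, the function $q(m'(x),y)$ is non-negative and affine in $y_s$. This forces $\ell_s(m')=0$, that is, $\ell_s=0$. Hence
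$$q=\sum_{s\leq r}\bigl(Y_s+\ell_s(Z')\bigr)^2+q'(Z')$$
for a quadratic form $q'$. Choosing $y_s=-\ell_s(m'(x))$ gives $q'(m'(x))\geq0$ for all real $x$. Now substitute $m$ for $Z$.
\end{proof}

\begin{cor}\label{cor:exclude}
Let $n<j\leq k$. If $f\in\cP$ dominates no square and the monomial $m_j^2$ occurs in $f$, then $f\notin C_{j-n-1}$.
\end{cor}

\begin{proof}
Otherwise $f\in\Sigma+(\cP\cap\fS_{j-1})$, and the SOS summand must be zero. But every monomial in $\fS_{j-1}$ is lexicographically greater than $m_j^2$.
\end{proof}

The equalities in Theorem \ref{thm:strict} were obtained in \cite{GHK1} from varieties of minimal degree. Lemma \ref{lem:split} reduces them to two classical theorems.

\begin{cor}\label{cor:collapse}
In every non-Hilbert case, $C_{i_0}=\Sigma$.
\end{cor}

\begin{proof}
It suffices to show that each $p\in\cP\cap\fS_{n+i_0}$ is SOS. The monomials $m_0,\ldots,m_{n+i_0}$ are
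\begin{equation}\label{eq:first}
X_0^d,\quad X_0^{d-1}X_a,\quad X_0^{d-2}X_1X_a\quad(1\leq a\leq n),\quad\text{and } X_0^{d-2}X_2^2\text{ if }n=2.
\end{equation}
If $n=2$, then $p$ is $X_0^{2d-4}$ times a PSD ternary quartic, so it is SOS by \cite{Hilbert}. If $n\geq3$, then $p(1,X_1,\ldots,X_n)=v^tA(X_1)v$ with $v=(1,X_2,\ldots,X_n)^t$, where $A$ is a symmetric matrix over $\R[X_1]$ that is PSD at each real point. Any such matrix equals $B^tB$ for a rectangular matrix $B$ over $\R[X_1]$ (see \cite[Section 7]{CLR}), so $p$ is again SOS.
\end{proof}

\section{Separation of the Cones $C_{i_0},\ldots,C_{k-n}$}\label{sec:sep}

We now prove Theorem \ref{thm:strict} by writing down a form in $C_{j-n}\setminus C_{j-n-1}$ for each $j>n+i_0$. Consider
$$F:=u_1^2+u_2^2+u_3^2+u_4^2-4u_4u_5,$$
where the monomials $u_s$ are taken from one row of the following table and $a\neq b$.
$$\renewcommand{\arraystretch}{1.25}
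\begin{array}{c|ccccc|c}
 & u_1 & u_2 & u_3 & u_4 & u_5 & \\ \hline
\mathrm{I} & X_a^3 & X_0^2X_b & X_0X_b^2 & X_0X_aX_b & X_0X_aX_b & a,b\geq1\\
\mathrm{II} & X_a^2X_b & X_0^2X_a & X_0X_b^2 & X_0X_aX_b & X_0X_aX_b & a,b\geq1\\
\mathrm{III} & X_a^2 & X_0X_1 & X_0X_b & X_1X_b & X_0X_a & a,b\geq2\\
\mathrm{IV} & X_aX_b & X_0^2 & X_1X_a & X_1X_b & X_0X_a & a,b\geq2
\end{array}$$
Row I gives the Motzkin form, row II the Choi--Lam sextic, and rows III and IV the Choi--Lam quartic. In every row,
\begin{equation}\label{eq:rel}
u_1u_2u_3=u_4u_5^2\qquad\text{and}\qquad u_2,u_3,u_4,u_5>u_1\ \text{ lexicographically}.
\end{equation}
For real numbers $z_1,\ldots,z_5$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
z_1z_2z_3=z_4z_5^2\quad\Longrightarrow\quad z_1^2+z_2^2+z_3^2+z_4^2\geq4\,|z_1z_2z_3z_4|^{1/2}=4\,|z_4z_5|.
\end{equation}
In particular, $F$ is PSD.

\begin{lem}\label{lem:nosquare}
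If $w$ is a monomial with $\deg(wu_1)=d$, then $w^2F$ dominates no square.
\end{lem}

\begin{proof}
The polytope $\frac12\New(F)$ is the convex hull of the exponents of $u_1,\ldots,u_4$, and it contains no other lattice point. Indeed, any two of these monomials together involve at least three variables, except for $u_2,u_3$ in row I, whose exponents have no lattice point between them. So a further monomial would involve at least three variables. This is impossible in rows III and IV, and yields only $u_4$ in rows I and II.

Let $g^2\leq w^2F$. By \eqref{eq:newton}, $g=w(c_1u_1+\ldots+c_4u_4)$ with $c_s\in\R$. The form $F$ vanishes on the group
$$\Gamma:=\{x\in\{\pm1\}^{n+1}\mid u_4(x)u_5(x)=1\},$$
hence so does $c_1u_1+\ldots+c_4u_4$. In rows I and II, $\Gamma=\{\pm1\}^{n+1}$, and $u_1,\ldots,u_4$ restrict, in some order, to $x_0,\,x_a,\,x_b,\,x_0x_ax_b$. In rows III and IV, $\Gamma$ is given by $x_0=x_1x_ax_b$, and they restrict to $1,\,x_ax_b,\,x_1x_a,\,x_1x_b$. In both cases these are four distinct characters of $\Gamma$. They are therefore linearly independent, and $g=0$.
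\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:strict}}]
In view of Corollary \ref{cor:collapse}, we have to show that $C_{j-n-1}\neq C_{j-n}$ for $n+i_0<j\leq k$.

First, $m_j$ is divisible by the entry $u_1$ of some row. If $n\geq3$ and $m_j$ has degree at least two in $X_2,\ldots,X_n$, then row III or IV applies. Otherwise $m_j$ involves at most two of $X_1,\ldots,X_n$. As it is not listed in \eqref{eq:first}, it has degree at least three in them, and row I or II applies. The extra index $b$ is available in row I because $n\geq2$, and in row III because $n\geq 3$.

Write $m_j=wu_1$ and set $f:=w^2F$. By \eqref{eq:rel}, we have $wu_s=m_{j_s}$ with $j_1=j$ and $j_2,\ldots,j_5<j$. The cubic $Z_{j_1}Z_{j_2}Z_{j_3}-Z_{j_4}Z_{j_5}^2$ thus vanishes on $H_{j-n}$, and hence on its Zariski closure $V_{j-n}$. By \eqref{eq:amgm},
$$q:=Z_{j_1}^2+Z_{j_2}^2+Z_{j_3}^2+Z_{j_4}^2-4Z_{j_4}Z_{j_5}$$
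is non-negative on $V_{j-n}(\R)$. So $f=q(m)\in C_{j-n}$.

Finally, $m_j^2$ has coefficient $1$ in $f$, and $f$ dominates no square by Lemma \ref{lem:nosquare}. Corollary \ref{cor:exclude} gives $f\notin C_{j-n-1}$.
\end{proof}

\begin{exmp}
For ternary octics and $m_{12}=X_1^2X_2^2$, take row II with $a=1$, $b=2$ and $w=X_2$. The equation is $Z_4Z_9Z_{12}=Z_8^3$, and the separating form is $m_4^2+m_9^2+m_{12}^2-3m_8^2\in C_{10}\setminus C_9$.
\end{exmp}

\section{Invariant Spectrahedral Shadows}\label{sec:shadow}

To prove Theorem \ref{thm:shadow}, we show that $C_i$ has too many symmetries to be a spectrahedral shadow unless it equals $\Sigma$. In this section, we identify a form $f$ of degree $2d$ with the polynomial $f(1,x)$ on $\R^n$. This affects neither the PSD nor the SOS property. We call $K\subseteq\cP$ \textit{invariant} if $f(\lambda x+\xi)\in K$ for all $f\in K$, $\lambda>0$ and $\xi\in\R^n$.

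\begin{lem}\label{lem:invariant}
Each $C_i$ is invariant.
\end{lem}

\begin{proof}
Let $\tau(X):=(X_0,\lambda X_1+\xi_1X_0,\ldots,\lambda X_n+\xi_nX_0)$. Replacing a variable $X_a$, $a\geq1$, by $X_0$ makes a monomial lexicographically greater. Thus $m\circ\tau=Lm$ for an invertible real lower triangular matrix $L$. Being lower triangular, $L$ maps $H_i$ into itself, and hence also $V_i$ and $V_i(\R)$. If $q\geq0$ on $V_i(\R)$, then the same holds for $q\circ L$, and so $q(m)\circ\tau=(q\circ L)(m)\in C_i$.
\end{proof}

Step 1 of the next proof is the known passage from semidefinite representations to sums of squares of functions \cite{GPT,Scheiderer,Fawzi}. The space of lowest homogeneous parts in Step 2 is familiar from interpolation theory \cite{dBR}.

\begin{prop}\label{prop:invariant}
If $K\subseteq\cP$ is an invariant spectrahedral shadow, then $K\subseteq\Sigma$.
\end{prop}

\begin{proof}
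\underline{Step 1}: \textit{There is a finite-dimensional space $U$ of real analytic functions on a ball $D$ around $0$ such that each $f\in K$ is, on $D$, a sum of squares of elements of $U$.}

Let $K=\{T(y)\mid M(y)\succeq0\}\neq\emptyset$. We restrict $y$ to the affine hull of $\{M\succeq0\}$, and then the matrices $M(y)$ to the orthogonal complement of their common kernel. Now $M$ is positive definite at the interior points of $\{M\succeq0\}$. We also append a diagonal entry $1$ to $M$, which absorbs the constant in (F1).

For each $x\in\R^n$, the affine function $y\mapsto T(y)(x)$ is non-negative on $\{M\succeq0\}$. By (F1), there is a square matrix $R$ with
$$T(y)(x)=\tr\bigl(R^tM(y)R\bigr)\quad\text{for all }y.$$
The pairs $(x,R)$ with this property form an algebraic set. By (F2), we can choose $R=R(x)$ analytically on some ball. On this ball, each $f=T(y)$ with $M(y)\succeq0$ is the sum of the squares of the entries of $M(y)^{1/2}R(x)$. So we let $U$ be the span of the entries of $R(x)$. Since $K$ is invariant under translations, we may move the center of the ball to $0$.

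\smallskip
\noindent\underline{Step 2}: \textit{Passage to polynomials.}

Let $U_e\subseteq U$ consist of the functions vanishing to order at least $e$ at $0$. By analyticity and finite dimension, $U_e=0$ for large $e$. Lifting bases of the quotients $U_e/U_{e+1}$, we obtain a basis $h_1,\ldots,h_N$ of $U$ whose lowest homogeneous Taylor parts $p_1,\ldots,p_N$ are linearly independent polynomials. For every $x\in\R^n$,
$$h^\varepsilon(x):=\bigl(\varepsilon^{-\deg p_s}\,h_s(\varepsilon x)\bigr)_{s=1}^N\ \longrightarrow\ p(x):=\bigl(p_s(x)\bigr)_{s=1}^N\qquad(\varepsilon\to0^+).$$

Let $f\in K$. Applying Step 1 to $f(x/\varepsilon)\in K$ and substituting $\varepsilon x$ for $x$, we find matrices $G_\varepsilon\succeq0$ with
\begin{equation}\label{eq:gram}
f(x)=h^\varepsilon(x)^t\,G_\varepsilon\,h^\varepsilon(x)\qquad\text{whenever }\varepsilon x\in D.
\end{equation}
Choose points $x^{(1)},\ldots,x^{(N)}$ such that the matrix $P$ with columns $p(x^{(s)})$ is invertible. For small $\varepsilon$, let $P_\varepsilon$ be the matrix with columns $h^\varepsilon(x^{(s)})$. The PSD matrices $P_\varepsilon^tG_\varepsilon P_\varepsilon$ have the fixed diagonal entries $f(x^{(s)})$, so they are bounded. Since $P_\varepsilon\to P$, the matrices $G_\varepsilon$ also stay bounded. Along some sequence $\varepsilon\to0$ they converge to a matrix $G\succeq0$, and \eqref{eq:gram} becomes $f=p^tGp$. Thus $f$ is a sum of squares of polynomials.
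\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shadow}}]
The cone $\Sigma$ is a linear image of the cone of PSD matrices. By Lemma \ref{lem:invariant} and Proposition \ref{prop:invariant}, $C_i$ is therefore a spectrahedral shadow if and only if $C_i=\Sigma$. By Theorem \ref{thm:strict}, this means $i\leq i_0$.
\end{proof}

\section{Supplement: Describing $C_i$ and Locating Extremal Forms}\label{sec:supp}

The proofs of the main results are complete. We close by showing that the inclusion in Lemma \ref{lem:split} is an equality, which yields the remaining two theorems of \cite{GHK2}. We need the normality of lexicographic segments, which is known (cf.\ \cite{DeNegri}), and a standard argument on orbits in toric varieties (cf.\ \cite[Section 3.1]{Fulton}). We include proofs of both.

\begin{lem}\label{lem:normal}
Let $\beta\in\N_0^{n+1}$ and $r\in\N_0$. Suppose that $\beta\geq\sum_{s\leq j}c_s\alpha_s$ componentwise, with real weights $c_s\geq0$ whose sum is at least $r$. Then $X^\beta$ is divisible by a product of $r$ factors from $\{m_0,\ldots,m_j\}$.
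\end{lem}

\begin{proof}
We induct on $n+d$, the cases $n=0$ and $d=0$ being trivial. If $X_0$ divides all of $m_0,\ldots,m_j$, apply the inductive assumption to $X^\beta/X_0^r$ and the monomials $m_s/X_0$.

Otherwise, $\{m_0,\ldots,m_j\}$ consists of all multiples of $X_0$ of degree $d$ and a lexicographic initial segment $A$ in $X_1,\ldots,X_n$. Put $r_0:=\min\{r,\beta_0\}$. The multiples of $X_0$ carry total weight at most $\beta_0$, so $A$ carries weight at least $r-r_0$. By induction, a product of $r-r_0$ factors from $A$ divides $X^\beta$. The quotient is divisible by $X_0^{r_0}$ and has degree at least $r_0d$, so it supplies the remaining $r_0$ factors.
\end{proof}

\begin{lem}\label{lem:dense}
A quadratic form that is non-negative on $E_i$ is non-negative on $V_i(\R)$.
\end{lem}

\begin{proof}
Put $j:=n+i$. Let $S$ be the monoid and $\sigma$ the convex cone generated by $\alpha_0,\ldots,\alpha_j$. Let $\Lambda$ be the lattice of integer vectors with coordinate sum divisible by $d$; it has the basis $\alpha_0,\ldots,\alpha_n$. Lemma \ref{lem:normal} gives $S=\sigma\cap\Lambda$.

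Let $z$ be a real vector with $[z]\in V_i$. It satisfies all binomial relations among $m_0,\ldots,m_j$, so $\alpha_s\mapsto z_s$ defines a monoid homomorphism $\chi\colon S\to(\R,\cdot)$. Let $\gamma$ be the sum of those $\alpha_s$, $s\leq j$, with $z_s\neq0$. Let $\Phi$ be the face of $\sigma$ with $\gamma$ in its relative interior, and put $\Lambda':=\Lambda\cap\operatorname{span}\Phi$. For $\beta\in\Lambda'$ and large $N$, both $N\gamma\pm\beta$ lie in $S$. Since $\chi(\gamma)\neq0$, the rule
$$\psi(\beta):=\chi(N\gamma+\beta)/\chi(\gamma)^N$$
defines a homomorphism $\Lambda'\to\R^\times$ which agrees with $\chi$ on $S\cap\Phi$. In particular, for $s\leq j$, we have $z_s\neq0$ if and only if $\alpha_s\in\Phi$.

As $\Lambda/\Lambda'$ is torsion-free, $\psi$ extends to $\Lambda$. With $c:=\psi(\alpha_0)$ and $x_a:=\psi(\alpha_a-\alpha_0)$ for $0\leq a\leq n$, we have $\psi(\alpha_s)=c\,m_s(x)$ for all $s$. Choose a linear functional $\omega\geq0$ on $\sigma$ whose zero set in $\sigma$ is $\Phi$. Then
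$$z_s=\lim_{t\to0^+}c\,m_s(t^{\omega_0}x_0,\ldots,t^{\omega_n}x_n)\qquad(s\leq j).$$
So $z/c$ lies in the closure of $E_i$, and the claim follows.
\end{proof}

Let $H_i^\circ:=H_i\cap\{z_0\neq0\}$; this is the set denoted by $\phi(K_i)$ in \cite{GHK2}. For $0\neq f\in\cP$, every vertex of $\New(f)$ has the form $2\alpha_s$ \cite{Reznick}, and we let $j(f)$ be the largest index $s$ that occurs. For circuit forms, this is the number $j(f)$ of \cite{GHK2}.

\begin{thm}
Let $n,d\geq1$.
\begin{enumerate}
\item For $0\leq i\leq k-n$, we have $C_i=C_{H_i^\circ}=\Sigma+(\cP\cap\fS_{n+i})$.
\item If $f\in\cP\setminus\Sigma$ spans an extreme ray of $\cP$, then $f\in C_{j(f)-n}\setminus C_{j(f)-n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By continuity, non-negativity on $H_i^\circ(\R)$ implies non-negativity on $E_i$. So $C_i\subseteq C_{H_i^\circ}\subseteq\Sigma+(\cP\cap\fS_{n+i})$ by Lemma \ref{lem:split}. Conversely, each $p\in\cP\cap\fS_{n+i}$ equals $q(m)$ for a quadratic form $q$ in $Z_0,\ldots,Z_{n+i}$ alone. This $q$ is non-negative on $E_i$, so $p\in C_i$ by Lemma \ref{lem:dense}. Since $C_i$ is a convex cone containing $\Sigma$, equality holds.

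(2) Lemma \ref{lem:normal} with $r=2$ gives $f\in\fS_{j(f)}$. As $f\notin C_0$, part (1) shows that $j(f)>n$ and $f\in C_{j(f)-n}$. If $0\neq g^2\leq f$, then extremality would make $f$ a multiple of $g^2$. So $f$ dominates no square, and Corollary \ref{cor:exclude} applies.
\end{proof}

The first equality in (1) is \cite[Theorem A]{GHK2}. Part (2) is \cite[Theorem B]{GHK2} without the assumption that $f$ is a circuit form.

\end{document}
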